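\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,theorem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ON}{O(N^{-\infty})}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{Ex}[Thm]{Example}}
\def\pf{\noindent{\it Proof.}\hskip 8pt}
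\def\qed{\hfill$\Box$\vskip 10pt}

\begin{document}

\title{The fractal Weyl law and transfer operators for open quantum baker's maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The fractal Weyl law predicts that the number of long-lived resonances of a chaotic scattering system grows like a power of the frequency, with an exponent determined by the dimension of the classical trapped set (see \cite{LSZ03}, \cite{No11}). Upper bounds of this size go back to J.\ Sj\"ostrand \cite{Sj90} and are known in great generality (see \cite{GLZ04}, \cite{NSZ14}). Lower bounds are a different matter. They assert that a highly non-normal operator has many eigenvalues, and for a given system there is no variational principle to produce them.

The standard test case is the open baker's map. Fix a base $M$ and an alphabet $\cA\subset\{1,\ldots,M-2\}$ with $n\ge2$ letters. The numbers in $[0,1]$ whose digits in base $M$ all belong to $\cA$ form a Cantor set $\cC\subset(0,1)$ of dimension $\delta=\log n/\log M$, and the trapped set of the map is $\cC\times\cC$. For a multiple $N$ of $M$ the quantized map is the $N\times N$ matrix
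\begin{equation}\label{baker}
B_N=F_N^{*}\,\diag\big(\chi F_{N/M}\chi,\ldots,\chi F_{N/M}\chi\big)\,I .
\end{equation}
Here $F_N=N^{-1/2}(e^{-2\pi ijl/N})_{0\le j,l<N}$, the matrix $I$ projects onto the coordinates $j$ with $\lfloor jM/N\rfloor\in\cA$, and $\chi$ multiplies the $l$-th coordinate of a block by $\chi(lM/N)$. We allow two kinds of cutoff. The \emph{sharp} cutoff $\chi\equiv1$ gives the quantization of Balazs and Voros \cite{BV89}. A \emph{smooth} cutoff, as used in \cite{DJ17}, is a function $\chi\in C_c^\infty((0,1),[0,1])$ which equals $1$ near $\cC$. Eigenvalues are always counted with algebraic multiplicity, and $\cN_N(r)$ denotes the number of eigenvalues of $B_N$ of modulus at least $r$.

S.\ Nonnenmacher and M.\ Zworski conjectured that $\cN_N(r)$ grows like $N^\delta$ for small $r>0$, and tested this along geometric sequences $N=N_0M^j$ (see \cite{NZ05}, \cite{NZ07}). They proved it for a solvable substitute of $B_N$ in which $F_N$ is replaced by the Walsh transform. S.\ Dyatlov and L.\ Jin singled out the \emph{special} alphabets, those for which the matrix
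\[
n^{-1/2}\big(e^{2\pi iab/M}\big)_{a,b\in\cA}
\]
is unitary. For these and $N=M^k$ they conjectured a band structure: $N^\delta$ eigenvalues should accumulate on the circle of radius $\sqrt{n/M}$, with a second gap separating them from the rest of the spectrum (see \cite{DJ17}, Section 3). What has been proved for (\ref{baker}) itself are upper bounds for smooth cutoffs. The bound $\cN_N(r)=O(N^{\delta+\epsilon})$ is due to Dyatlov and Jin, Z.\ Li removed the $\epsilon$ in \cite{Li22}, and improvements for larger $r$ can be found in \cite{DJ17} and \cite{Cu26}. To our knowledge no matching lower bound was known for any map of the form (\ref{baker}).

In this paper we prove such lower bounds, and in fact exact counts, for two classes of alphabets. First we prove the conjecture of Dyatlov and Jin for every special alphabet with
\begin{equation}\label{width}
\ell:=\operatorname{diam}\cC=\frac{\max\cA-\min\cA}{M-1}<\frac1{\sqrt2}.
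\end{equation}
There are exactly $N^\delta$ eigenvalues in the band, and they approach the circle at a rate which is a power of $N$. This holds for the sharp cutoff as well (Theorem \ref{main1}). The dimensions covered are dense in $(0,1)$. Secondly, for large bases no arithmetic condition is needed. For smooth cutoffs and small $r$ we show
\[
C^{-1}N^\delta\le\cN_N(r)\le CN^\delta\qquad\mbox{for all large multiples $N$ of $M$.}
\]
This holds for every alphabet with two letters once $M$ exceeds an absolute constant. For each fixed $n$ it holds for a proportion of the alphabets with $n$ letters which tends to $1$ as $M\to\infty$. For the sharp cutoff the same alphabets obey the Weyl law along a geometric sequence (Theorem \ref{main2}). No perturbation or averaging of the map is involved.

The idea comes from the work of J.\ Hilgert and D.\ Mayer \cite{HM01} on the Kac-Baker spin chain. They realize its Ruelle operator
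\[
g(z)\mapsto e^{\beta z}g(\lambda+\lambda z)+e^{-\beta z}g(-\lambda+\lambda z)
\]
on Fock space, where it is the product of a dilation, which is Mehler's operator, and a sum of weighted translations. For positive $\beta$ the Segal-Bargmann transform then relates it to the selfadjoint operator of Kac. On plane waves $\sqrt M B_N$ acts like a Ruelle operator of the same kind, with $n$ spin values and imaginary $\beta$ of size $N$. Selfadjointness is lost there. However, after about $\log_MN$ spins have been split off, the operator again factors on Fock space through a dilation, now with bounds independent of $N$. For large $M$ this dilation opens gaps in the spectrum. For special alphabets a transform with a matrix-valued exponential kernel relates a power of the operator to a \emph{unitary} matrix, which takes over the role of Kac's operator.

Splitting off spins is related to the tensor structure of the Walsh model \cite{NZ07} and to the frequency-dependent function spaces of \cite{GLZ04}. For closed systems, bands of Ruelle resonances graded by Taylor order were found by F.\ Faure and M.\ Tsujii (see \cite{Fa07}, \cite{FT15}).

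We do not prove the two conjectures in full generality. For special alphabets violating (\ref{width}) the band structure remains open, and Example \ref{fifty} shows that our main estimate fails already for $\ell=5/7$. General alphabets in a small base, and alphabets containing $0$ or $M-1$, are not treated either.

\section{The Ruelle operator and its lift to Fock space}\label{lift}

We write $e(x)=e^{2\pi ix}$ and $e_\xi(x)=e(\xi x)$. The Fock space $\cF$ consists of the entire functions with $\|f\|^2=\int_\C|f(x)|^2e^{-\pi|x|^2}d^2x<\infty$. The monomials are orthogonal with $\|x^m\|^2=m!/\pi^m$ (see \cite{Fo89}). Hence an element $c(x)=\sum_m c^{(m)}x^m$ of $\C^d\otimes\cF$ satisfies, for any $d$,
\begin{equation}\label{fock}
\begin{gathered}
\|c^{(m)}\|\le\sqrt{\pi^m/m!}\,\|c\|,\qquad \|c(x)\|\le e^{\pi|x|^2/2}\|c\|,\\
\|c\|\le\sqrt2\,\sup_{x\in\C}e^{-\pi|x|^2/4}\|c(x)\|.
\end{gathered}
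\end{equation}
In particular the operators $f\mapsto e(\xi x)f(b+\mu x)$ are uniformly bounded on $\cF$ if $\xi$ and $b$ stay bounded and $|\mu|\le\frac12$. The dilation $\cM_\eta f(x)=f(\eta x)$ has the eigenvalues $\eta^m$ and is compact for $0<\eta<1$.

Let $Q\subset[0,1]$ have $n$ elements, let $0<\lambda\le\frac14$ and $\nu>0$, and let $\omega_a$, $a\in Q$, be numbers of modulus one. We consider the Ruelle operator
\[
T=\sum_{a\in Q}T_a,\qquad T_af(x)=\omega_a\,e(\nu ax)f(\phi_a(x)),\qquad\phi_a(x)=a+\lambda x,
\]
on entire functions. For a word $w=a_1\ldots a_j$ we set
\[
T_w=T_{a_j}\cdots T_{a_1},\qquad\phi_w=\phi_{a_1}\circ\cdots\circ\phi_{a_j},\qquad u(w)=\sum_{i=1}^j\lambda^{j-i}a_i .
\]
Then $T_wf=\omega_w\,e_{\nu u(w)}\,f\circ\phi_w$ with a constant $\omega_w$ of modulus one.

Fix $k\ge1$ and put $J=\nu\lambda^{k-1}$. On $\cH=\ell^2(Q^k)\otimes\cF$ we define the \emph{lift} $\cL$ of $T$ by
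\begin{equation}\label{Ldef}
(\cL c)_{wb}(x)=\omega_b\,e(\nu u(w)b)\sum_{a\in Q}e\big(Ja\phi_b(x)\big)\,c_{aw}(\phi_b(x)),
\end{equation}
where $w\in Q^{k-1}$ and $b\in Q$. The large parameter $\nu$ now occurs only in constant phases. Since $2\lambda\le\frac12$ we can write
\begin{equation}\label{half}
\cL=\cM_{1/2}\cL',
\end{equation}
where $\|\cL'\|$ is bounded in terms of $n$ and an upper bound for $J$. In particular $\cL$ is compact.

\begin{Prop}\label{inter}
Set $\Psi c=\sum_{w\in Q^k}c_we_{\nu u(w)}$ and $(\Gamma f)_w=\omega_wf\circ\phi_w$. Then
\begin{equation}\label{step}
(\cL c)_{wb}\,e_{\nu u(wb)}=\sum_{a\in Q}T_b\big(c_{aw}e_{\nu u(aw)}\big).
\end{equation}
Moreover $T\Psi=\Psi\cL$ and $\cL^k=\Gamma\Psi$.
\end{Prop}

\pf
Formula (\ref{step}) follows from $u(aw)=\lambda^{k-1}a+u(w)$ and $u(wb)=\lambda u(w)+b$. Summing it over $w$ and $b$ gives $\Psi\cL=T\Psi$. Applying it $k$ times gives $(\cL^kc)_we_{\nu u(w)}=T_w\Psi c$ for $w\in Q^k$, which is the last claim.
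\qed

\begin{Ex}\label{rescale}
The Ruelle operator belonging to the baker's map is
\[
\cT=\sum_{a\in\cA}\cT_a,\qquad\cT_af(x)=e\Big(\frac{Nax}M\Big)f\Big(\frac{x+a}M\Big).
\]
Let $(a_0,L)$ be either $(0,M)$ or $(\min\cA,\max\cA-\min\cA)$. We set
\[
Q=\frac{\cA-a_0}L,\quad\lambda=\frac1M,\quad x_0=\frac{a_0}{M-1},\quad\rho=\frac LM,\quad\nu=N\rho^2
\]
and $f^\sharp(x)=e(Nx_0x)f((x-x_0)/\rho)$. For $a=a_0+La'$ and $x=x_0+\rho y$ one has $(x+a)/M=x_0+\rho\phi_{a'}(y)$ and
\[
\frac{Nax}M+Nx_0\frac{x+a}M-Nx_0x=\nu a'y+\mbox{const}.
\]
Therefore $\cT_af^\sharp=(T_{a'}f)^\sharp$ for a suitable choice of the $\omega_{a'}$, and we identify the letters $a$ and $a'$. The function $e_{\nu u(w)}^\sharp$ is a unimodular multiple of $e_{N\xi_w}$, where $\xi_w=x_0+\rho u(w)$. For $w\in Q^k$ the point $\xi_w$ is the image of $x_0$ under $k$ of the maps $x\mapsto(x+a)/M$, so that $\dist(\xi_w,\cC)\le M^{-k}$.
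\qed
\end{Ex}

We will count eigenvalues by contour integrals. If a compact operator $\cL$ has no spectrum on the circle $|z|=r$, then the spectral projection $\Pi$ for the exterior of this circle satisfies
\begin{equation}\label{riesz}
\Pi=1-\oint(z-\cL)^{-1}\frac{dz}{2\pi i},\qquad
\cL^{-p}\Pi=-\oint z^{-p}(z-\cL)^{-1}\frac{dz}{2\pi i}\quad(p\ge1).
\end{equation}
Here $\cL^{-1}$ is the inverse on the range of $\Pi$. The rank of $\Pi$ is constant along any norm continuous path of compact operators without spectrum on the circle.

\section{Hermite Interpolation and Harish-Chandra's Formula}

We call the pair $(Q,J)$ \emph{$d$-regular} if the following holds: whenever $p_a$, $a\in Q$, are polynomials of degree less than $d$ and $\sum_ap_a(x)e(Jax)$ vanishes to order $d$ at every point of $Q$, all the $p_a$ are zero.

\begin{Lemma}\label{regular}
\begin{enumerate}
\item[{\rm(i)}] If $0<J<\frac1{4n}$, then $(Q,J)$ is $1$-regular.
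\item[{\rm(ii)}] For every $J>0$ the pair $(Q,J)$ is $d$-regular for all large $d$.
\end{enumerate}
\end{Lemma}

\pf
For $A=\diag(\alpha_1,\ldots,\alpha_m)$, $A'=\diag(\beta_1,\ldots,\beta_m)$ and $t\ne0$, Harish-Chandra's formula and its character expansion read (see \cite{HC57}, \cite{IZ80})
\[
\int_{U(m)}e^{t\trace(AYA'Y^*)}dY=\frac{c_m\det(e^{t\alpha_i\beta_j})}{t^{m(m-1)/2}\Delta(\alpha)\Delta(\beta)}
=\sum_\mu\frac{t^{|\mu|}s_\mu(A)s_\mu(A')}{\prod_{(i,j)\in\mu}(m+j-i)}.
\]
Here $dY$ is normalized Haar measure, $c_m>0$, $\Delta$ is the Vandermonde determinant, $\mu$ runs over the partitions with at most $m$ rows, and $s_\mu$ is the Schur polynomial.

Take $m=nd$ and let $A$ and $A'$ both tend to the matrix which has each point of $Q$ as a $d$-fold eigenvalue. The middle expression tends to a nonzero multiple of the determinant with entries $\partial_\beta^i(\beta^je^{ta\beta})|_{\beta=b}$, where $a,b\in Q$ and $0\le i,j<d$. Hence $(Q,J)$ is $d$-regular if and only if the random variable $X=\trace(AYAY^*)$ satisfies $\mathbb E\,e(JX)\neq0$.

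For $d=1$ we have $0\le X\le n$. Under the assumption of (i) the real part of $e(JX)$ is therefore positive.

For (ii) we use that $X$ is asymptotically Gaussian. This is known (cf.\ \cite{Co03}), and the argument is short. Subtracting a scalar from $A$ changes $X$ by a constant, so we may assume $\trace A=0$. The numbers $m^{-1}\trace A^j$ do not depend on $d$. Expressing $s_\mu$ through power sums we get $s_\mu(A)=O(m^{|\mu|/2})$. For fixed $l$ it follows that
\[
\frac{\mathbb E X^l}{l!}=m^{-l}\sum_{|\mu|=l}s_\mu(A)^2+O(m^{-1}).
\]
By Cauchy's identity the first term on the right is the coefficient of $t^l$ in $\exp\sum_{j\ge2}j^{-1}(t/m)^j(\trace A^j)^2$. As $d\to\infty$ it tends to the coefficient of $t^l$ in $\exp(\sigma^2t^2/2)$, where $\sigma=m^{-1}\trace A^2$. By the method of moments $X$ converges in law to a centered Gaussian of variance $\sigma^2$. Thus $\mathbb E\,e(JX)\to\exp(-2\pi^2J^2\sigma^2)\ne0$.
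\qed

Set $J_*=\max(J,2)$ and define an operator $K$ on $\ell^2(Q)\otimes\cF$ by
\[
(Kc)_b(x)=\sum_{a\in Q}e\big(Ja(b+x/J_*)\big)\,c_a(b+x/J_*).
\]
By (\ref{fock}) we have $\|K\|\le C_0$, where $C_0$ depends only on $n$. Let $P_d$ be the orthogonal projection of $\cF$ onto the polynomials of degree less than $d$, and let $K_d$ be the compression of $K$ to the range of $1\otimes P_d$. The matrix $K_d$ is invertible exactly if $(Q,J)$ is $d$-regular. We call $Q$ \emph{$\epsilon$-separated} if its points have mutual distances at least $\epsilon$.

\begin{Lemma}\label{uniform}
Fix $n$ and $\epsilon>0$. The following holds uniformly for $\epsilon$-separated $Q$.
\begin{enumerate}
\item[{\rm(i)}] There are $J_1\ge2$ and $C_1$ such that $\|K_n^{-1}\|\le C_1$ for $J\ge J_1$.
\item[{\rm(ii)}] For every compact interval in $(0,\infty)$ there is a $C_2$ such that for each $J$ in the interval some $d\le C_2$ satisfies $\|K_d^{-1}\|\le C_2$. If the interval lies in $(0,\frac1{4n})$, one can take $d=1$.
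\end{enumerate}
\end{Lemma}

\pf
For $J\ge2$ the matrix $K_n$ differs by $O(1/J)$ from the map
\[
c\mapsto\Big(\sum_{j<n}\frac{x^j}{j!}\sum_{a\in Q}(2\pi ia)^j\,e(Jab)\,c_a(b)\Big)_{b\in Q}.
\]
This map is the composition of the evaluation $c\mapsto(c_a(b))_{a,b}$, of multiplication by the phases $e(Jab)$, and of a Vandermonde matrix in $a$ with rescaled rows. The inverses of all three are bounded in terms of $n$ and $\epsilon$, which proves (i). The $\epsilon$-separated sets form a compact family, and $K_d$ is continuous in $(Q,J)$. Hence (ii) follows from Lemma \ref{regular}.
\qed

\begin{Prop}\label{gap}
For every $C'>0$ there are $\eta_0=\eta_0(n,C')\in(0,1)$ and $C=C(n,C')$ with the following property. Suppose that $\|K_d^{-1}\|\le C'$ and $\eta:=\lambda J_*\le\eta_0$, and set $r=\eta^{d-1/2}$. Then $\|(z-\cL)^{-1}\|\le C/r$ for $|z|=r$, and $\cL$ has exactly $dn^k$ eigenvalues with $|z|>r$.
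\end{Prop}

\pf
By (\ref{Ldef}) we have $\cL=\cM_\eta\widetilde K$ with $\widetilde K=\Theta K$. Here $K$ acts on the first letter and on $\cF$. The unitary operator $\Theta$ shifts the letters cyclically and multiplies by phases, so it commutes with $P_d$. We write operators as block matrices with respect to $P_d$ and $1-P_d$. Then $\|\widetilde K_{11}^{-1}\|\le C'$, and $\cM_\eta=\diag(\cM',\cM'')$ with $\|\cM'^{-1}\|=\eta^{1-d}$ and $\|\cM''\|=\eta^d$. For $\cL_t=\diag(\cM',t\cM'')\widetilde K$ with $0\le t\le1$ one finds
\[
\begin{pmatrix}\cM'&0\\0&z\end{pmatrix}^{-1}(z-\cL_t)=
\begin{pmatrix}-\widetilde K_{11}&-\widetilde K_{12}\\0&1\end{pmatrix}
+\begin{pmatrix}z\cM'^{-1}&0\\-\frac tz\cM''\widetilde K_{21}&-\frac tz\cM''\widetilde K_{22}\end{pmatrix}.
\]
The first matrix on the right has an inverse bounded in terms of $C_0$ and $C'$. For $|z|=r$ the second has norm at most $(1+C_0)\eta^{1/2}$. For small $\eta_0$ this gives the resolvent bound for all $\cL_t$. The nonzero eigenvalues of $\cL_0$ are those of $\cM'\widetilde K_{11}$. There are $dn^k$ of them, and their moduli are at least $\eta^{d-1}/C'$, which exceeds $r$ for small $\eta_0$. Since $\cL_1=\cL$ the claim follows.
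\qed

\begin{Prop}\label{thin}
Given $n$ and $\epsilon>0$ there is a $\lambda_0>0$ such that for each $\lambda\le\lambda_0$ the following holds with a constant $C=C(n,\epsilon,\lambda)$. For every $\epsilon$-separated $Q$, all $\omega_a$ and every $\nu\ge1$ one can choose $k$ and $r$ with
\[
C^{-1}\le\nu\lambda^k\le C,\qquad C^{-1}\le r\le1,
\]
such that $\|(z-\cL)^{-1}\|\le C$ for $|z|=r$ and $\cL$ has at least $n^k$ eigenvalues with $|z|>r$.
\end{Prop}

\pf
Let $\eta_1=\eta_0(n,C_1)$, let $C_2$ belong to the interval $[\eta_1,J_1]$, and set $\lambda_0=\min(\frac14,\eta_0(n,C_2)/J_1)$. Choose $k\ge1$ such that $\eta_1\le J<\eta_1/\lambda$. If $J\ge J_1$, then $\eta=\lambda J<\eta_1$ and Proposition \ref{gap} applies with $d=n$. Otherwise $\eta\le\lambda J_1\le\eta_0(n,C_2)$ and it applies with some $d\le C_2$. In both cases $\eta\ge2\lambda$ and $d$ is bounded, so $r$ is bounded below.
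\qed

\section{Special Alphabets and the Unitary Transfer Operator}\label{special}

In this section $\cA$ is a special alphabet satisfying (\ref{width}), and $N=M^k$. Constants depend only on $M$ and $\cA$. We use Example \ref{rescale} with $(a_0,L)=(0,M)$ and label the letters by $a\in\cA$, so that $\phi_a(x)=(x+a)/M$. All constant phases in (\ref{Ldef}) are equal to $1$, and
\begin{equation}\label{Larith}
(\cL c)_{wb}(x)=\sum_{a\in\cA}e(a\phi_b(x))\,c_{aw}(\phi_b(x)).
\end{equation}
Let $U$ and $V$ be the diagonal matrices on $\ell^2(\cA^k)$ with entries
\[
u(w)=\sum_{i=1}^ka_iM^{i-1-k},\qquad v(w)=\sum_{i=1}^ka_iM^{-i}\qquad(w=a_1\ldots a_k).
\]
These entries lie in $[0,1]$, and those of $U$ lie in an interval of length $\ell$. We also set
\[
W(w',w)=n^{-k/2}e\big(Nu(w)v(w')\big).
\]
For $w'=b_1\ldots b_k$ put $y_i=\phi_{b_i\ldots b_k}(x)$. Then $y_1=v(w')+x/N$ and $M^{i-1}y_1-y_i\in\Z$. This gives the factorization familiar from the fast Fourier transform,
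\begin{equation}\label{fft}
\big(We(xU)\big)(w',w)=n^{-k/2}e(Nu(w)y_1)=n^{-k/2}\prod_{i=1}^ke(a_iy_i).
\end{equation}
Iterating (\ref{Larith}) we therefore get
\begin{equation}\label{Lk}
n^{-k/2}(\cL^kc)(x)=\sum_{m\ge0}(V+x/N)^m\,We(xU)\,c^{(m)}.
\end{equation}
We want to interchange $V$ and $WUW^*$ in this formula. The next two lemmas justify this.

\begin{Lemma}\label{arc}
Let $Z$ be a unitary matrix with spectrum in an arc of length $\vartheta\le\frac\pi2$, and let $H$ be Hermitian. Then
\[
\|Z^*HZ-(\cos\vartheta)H\|\le(\sin\vartheta)\|H\|.
\]
\end{Lemma}

\pf
Put $\gamma=\cos\vartheta$. For a unit vector $h$ we have $\langle h,(Z^*HZ-\gamma H)h\rangle=\trace(HA)$, where $A=Zhh^*Z^*-\gamma hh^*$. On a plane containing $h$ and $Zh$ the matrix $A$ has trace $1-\gamma$ and determinant $-\gamma(1-|\langle h,Zh\rangle|^2)\le0$. Since $|\langle h,Zh\rangle|\ge\cos\frac\vartheta2$, the square of its trace norm is at most
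\[
(1-\gamma)^2+4\gamma\sin^2\tfrac\vartheta2=\sin^2\vartheta .
\]
\qed

\begin{Lemma}\label{local}
The matrix $W$ is unitary. There is a $\kappa\in[\frac1M,1)$ such that
\[
W^*VW=H_1+O(\kappa^k),\qquad WUW^*=H_2+O(\kappa^k)
\]
in operator norm, where $H_1$ and $H_2$ are Hermitian, $H_1$ acts only on the first $\lfloor k/2\rfloor$ letters, and $H_2$ acts only on the last $\lfloor k/2\rfloor$ letters.
\end{Lemma}

\pf
For real $y$ let $\Omega(y)$ be the orthogonal projection of $\ell^2(\cA)$ onto the vector $(e(-ay))_a$. Since $\cA$ is special, $\sum_b\Omega(\phi_b(s))=1$ for every real $s$. The convex hull of $\cC$ is an interval of length $\ell$ which every $\phi_b$ maps into itself. For a Lipschitz function $p$ on this interval, with values in the Hermitian matrices of any size, define
\[
(\Phi p)(s)=\sum_{b\in\cA}p(\phi_b(s))\otimes\Omega(\phi_b(s)).
\]
By (\ref{fft}) the iterates of $\Phi$ are
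\begin{equation}\label{Phi}
(\Phi^jp)(s)=e(-sU)W^*\Big(\bigoplus_{w'\in\cA^j}p(\phi_{w'}(s))\Big)We(sU),
\end{equation}
where $U$ and $W$ are taken for words of length $j$. The choice $p=1$ shows that $W$ is unitary. Hence $\Phi$ does not increase the supremum norm. It maps a constant $H$ to $H\otimes1$.

We show that $\Phi^jp$ becomes constant. This is the forgetfulness of a quantum channel with memory (cf.\ \cite{KW05}), and we derive it from inequalities of Doeblin--Fortet type. Let $\rad p=\min_H\max_s\|p(s)-H\|$, the minimum being over Hermitian $H$, and put $\vartheta=\pi\ell^2$. By (\ref{width}) we have $\vartheta<\frac\pi2$. We claim that for all $j\ge1$
\begin{equation}\label{DF}
\begin{aligned}
\rad\Phi^jp&\le(\sin\vartheta)\rad p+M^{-j}\Lip p,\\
\Lip\Phi^jp&\le4\pi\rad p+M^{-j}\Lip p .
\end{aligned}
\end{equation}
After subtracting a constant we may assume $\max\|p\|=\rad p$. The second inequality is then clear from (\ref{Phi}). For the first, let $s_0$ be the midpoint of the interval and $Z=e((s-s_0)U)$. By (\ref{Phi}) the matrix $(\Phi^jp)(s)$ differs from $Z^*(\Phi^jp)(s_0)Z$ by at most $M^{-j}\Lip p$. The spectrum of $Z$ lies in an arc of length $2\pi\cdot\frac\ell2\cdot\ell=\vartheta$. By Lemma \ref{arc} the latter matrix is within $(\sin\vartheta)\rad p$ of the constant $(\cos\vartheta)(\Phi^jp)(s_0)$. This proves (\ref{DF}).

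For a large fixed $j$ the $2\times2$ matrix of coefficients in (\ref{DF}) has spectral radius less than $1$. Hence $\rad\Phi^hp$ decays exponentially in $h$. Take $p(s)=s$ and $h=\lfloor k/2\rfloor$. Then $\Phi^hp=H+O(\kappa^k)$ for a constant $H$ and some $\kappa<1$. Applying $\Phi^{k-h}$ we find, with $H_1=H\otimes1$,
\[
e(-sU)W^*VWe(sU)+s/N=(\Phi^kp)(s)=H_1+O(\kappa^k).
\]
Up to an error $M^{h-k}$ the matrix $U$ acts only on the last $k-h$ letters. So $e(sU)$ commutes with $H_1$ up to $O(M^{h-k})$, and the first formula follows after enlarging $\kappa$.

The reversal $\varrho$ of words satisfies $\varrho U\varrho=V$ and $\varrho W\varrho=W^{\rm t}$. Thus $WUW^*$ is the transpose of $\varrho W^*VW\varrho$, which gives the second formula.
\qed

\begin{Ex}\label{fifty}
Some condition like (\ref{width}) is needed in Lemma \ref{local}. The alphabet $\{7,42\}$ in base $50$ is special because $35^2/50\in\frac12+\Z$. It has $\ell=\frac57=0.714\ldots$, whereas $1/\sqrt2=0.707\ldots$. The values of $Nu$ on the two constant words differ by $\frac57(N-1)$. The matrix element of $W^*e(\frac57V)W$ between these words is therefore
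\[
n^{-k}\sum_{w'}e\big(\tfrac57Nv(w')\big)=1,
\]
since $7$ divides $Nv(w')$. The conclusion of the lemma would make it $O(\kappa^k)$.
\qed
\end{Ex}

Set $\widehat U=WUW^*$ and define $E\colon\ell^2(\cA^k)\to\cH$ and $R\colon\cH\to\ell^2(\cA^k)$ by
\[
(Eh)(x)=e(x\widehat U)h,\qquad Rc=\sum_{m\ge0}V^mWc^{(m)}.
\]
By (\ref{fock}) both are bounded uniformly in $k$. The operator $E$ is our substitute for the Segal-Bargmann transform.

\begin{Prop}\label{unitary}
The matrix $\cG=We(H_1H_2)$ is unitary, and
\[
n^{-k/2}\cL^k=ER+O(\kappa^k),\qquad RE=\cG+O(\kappa^k).
\]
\end{Prop}

\pf
The Hermitian matrices $H_1$ and $H_2$ commute, so $\cG$ is unitary. By Lemma \ref{local},
\[
RE=W\sum_{m\ge0}\frac{(2\pi i)^m}{m!}(W^*VW)^m\widehat U^m=\cG+O(\kappa^k).
\]
We may assume $\kappa\ge M^{-1/2}$. Up to $O(\kappa^k)$ the matrix $V$ then acts only on the first $\lfloor k/2\rfloor$ letters, so that $[V,\widehat U]=O(\kappa^k)$. It follows that for all $x\in\C$
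\[
\big\|(V+x/N)^me(x\widehat U)-e(x\widehat U)V^m\big\|\le C\kappa^k\,m\,|x|\,e^{2\pi|x|}(1+|x|/N)^m .
\]
We insert $We(xU)=e(x\widehat U)W$ into (\ref{Lk}). The Cauchy-Schwarz inequality gives $\sum_mm\sqrt{\pi^m/m!}\,t^m\le\sqrt6\,e^{\pi t^2}$, and hence
\[
\big\|(n^{-k/2}\cL^kc-ERc)(x)\big\|\le C\kappa^k|x|\exp\big(2\pi|x|+\pi(1+|x|/N)^2\big)\|c\|.
\]
Since $N\ge4$, the last inequality in (\ref{fock}) finishes the proof.
\qed

\begin{Prop}\label{band}
Let $\kappa<\theta<1$ and let $k$ be large. If $z=\sqrt n\,\zeta$ with $|\zeta|\ge\theta$ and $\big||\zeta|-1\big|\ge\theta^k$, then
\[
\|(z-\cL)^{-1}\|\le Ck\theta^{-k}.
\]
The spectral projection $\Pi$ of $\cL$ for $|z|>\theta\sqrt n$ has rank $n^k$, and $\|\cL^{-1}\Pi\|\le C$.
\end{Prop}

\pf
Put $\Lambda=n^{-k/2}\cL^k$ and $g(y)=\min(|y|,||y|-1|)$. Suppose $g(y)\ge C'\kappa^k$ with $C'$ large. Since $\cG$ is unitary, every matrix on the segment from $\cG$ to $RE$ has a resolvent at $y$ of norm at most $2/||y|-1|$. The operators $RE$ and $ER$ have the same nonzero eigenvalues, and
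\[
(y-ER)^{-1}=y^{-1}\big(1+E(y-RE)^{-1}R\big)
\]
has norm at most $C/g(y)$. By a Neumann series a bound of the same form holds on the segment from $ER$ to $\Lambda$. Hence $\Lambda$ has as many eigenvalues in $|y|>\frac12$ as $\cG$, namely $n^k$, and none in $\theta^k\le|y|\le\frac12$. The corresponding spectral projection is $\Pi$. Formula (\ref{riesz}) on $|y|=\frac12$ gives $\|\Lambda^{-1}\Pi\|\le C$.

Proposition \ref{unitary} shows that $\|\cL^k\|\le Cn^{k/2}$ for every word length $k$. For $j\le k$ formula (\ref{Larith}) shows that, up to a permutation of the letters, $\cL^j$ is the tensor product of an identity with the $j$-th power of the lift for word length $j$. Thus $\|\cL^j\|\le Cn^{j/2}$ for $j\le k$. In particular $\cL^{-1}\Pi=n^{-k/2}\cL^{k-1}\Lambda^{-1}\Pi$ is bounded. Finally, our assumptions on $\zeta$ imply $g(\zeta^k)\ge\frac12\theta^k\max(1,|\zeta|^k)$, and the resolvent bound follows from
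\[
(\zeta-n^{-1/2}\cL)^{-1}=(\zeta^k-\Lambda)^{-1}\sum_{j<k}\zeta^{k-1-j}n^{-j/2}\cL^j .
\]
\qed

\section{Eigenvalues of the open baker's map}

It remains to pass from $\cL$ to $B_N$. Since these operators are not normal, approximate eigenvectors do not suffice, and we compare resolvents. We fix $M$, $\cA$, a smooth cutoff $\chi$ and one of the two choices in Example \ref{rescale}. We put $B=\sqrt MB_N$ and $N'=N/M$, and we let $k=k(N)$ be such that $NM^{-k}$ stays between two positive constants. All constants are independent of $N$, which is assumed large.

For a function $f$ on $[0,1]$ let $Sf=(f(j/N))_{0\le j<N}$. Every $\psi\in\C^N$ has an expansion $\psi=\sum_{m=0}^{N-1}\gamma_mSe_m$. We use the norm $|\psi|_1=\sum|\gamma_m|$ on $\C^N$ and the same symbol for the operator norm. For $g$ compactly supported in $(0,1)$ and real $\xi$ one has
\begin{equation}\label{wiener}
|S(ge_\xi)|_1\le C\|g\|_{C^2}.
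\end{equation}
Choose $\alpha>0$ such that $\chi$ is supported in $[\alpha,1-\alpha]$ and equals $1$ within distance $2\alpha$ of $\cC$. Choose $q$ with $M^{-q}\le\alpha/2$. The next lemma is a version of the propagation estimates in \cite{DJ17}, Section 2.

\begin{Lemma}\label{wave}
\begin{enumerate}
\item[{\rm(i)}] If $f=ge_{N\xi}$ with $g\in C^\infty[0,1]$ and $\dist(\xi,\cC)\le\alpha$, then $BSf=S(\chi\cT f)+\ON$. For each power of $N$ the constant is bounded by a multiple of some $C^s$ norm of $g$.
\item[{\rm(ii)}] One has $|B|_1\le C$. The coefficients $\gamma_m$ of $B^q\psi$ with $\dist(m/N,\cC)>\alpha$ are $\ON|\psi|_1$.
\end{enumerate}
\end{Lemma}

\pf
Let $f=ge_{N\xi}$ with any $\xi\in[0,1]$, and set $h_a(x)=\chi(x)f((x+a)/M)$. The Fourier coefficients $\hat h_a(m)$ of this function on $[0,1]$ decay faster than any power of $1+|m-N'\xi|$. Definition (\ref{baker}) says that
\[
BSf=\sum_{a\in\cA}\sum_{m=0}^{N'-1}\chi(m/N')\sum_{l\in\Z}\hat h_a(m+lN')\,Se_{m+aN'}.
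\]
Taking $g=1$ gives $|B|_1\le C$. By the support of $\chi$, all terms except those with $l=0$ and $|m/N'-\xi|\le\alpha/2$ add up to $\ON$.

In case (i) we have $\chi(m/N')=1$ in the remaining terms. Up to $\ON$ their sum is therefore $S\sum_ah_ae_{aN'}=S(\chi\cT f)$. In general the remaining frequencies $N\xi'=m+aN'$ satisfy $\dist(\xi',\cC)\le(\dist(\xi,\cC)+\alpha/2)/M$. Iterating this $q$ times proves (ii).
\qed

Define functions $\chi_w$ on $[0,1]$ by $\chi_\emptyset=1$ and $\chi_{wb}(x)=\chi(x)\chi_w((x+b)/M)$. For a word of length $j$ this is a product of $j$ factors, in which $\chi$ is composed with $0,1,\ldots,j-1$ contractions. A factor with at least $q$ contractions is equal to $1$. Hence the $\chi_w$ are bounded in every $C^s$ uniformly in $w$, and $\chi_{aw}=\chi_w$ if $w$ has at least $q$ letters. All $\chi_w$ equal $1$ within distance $2\alpha$ of $\cC$. We define $\cJ\colon\cH\to\C^N$ by
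\[
\cJ c=Sf_c,\qquad f_c=\sum_{w\in Q^k}\chi_w\,\big(c_we_{\nu u(w)}\big)^\sharp .
\]

\begin{Prop}\label{factor}
Let $p=k+q$. There is an operator $\cK\colon\C^N\to\cH$ such that
\[
B\cJ=\cJ\cL+\ON,\qquad B^p=\cJ\cK+\ON .
\]
The norms of $\cJ$ and $\cK$ are at most $Cn^{k/2}$, and $|B^j|_1\le Cn^j$ for $j\le p$.
\end{Prop}

\pf
By Example \ref{rescale} each term of $f_c$ has the form $ge_{N\xi_w}$ with $\dist(\xi_w,\cC)\le\alpha$ and $\|g\|_{C^s}\le C_s\|c_w\|$. So (\ref{wiener}) gives the bound for $\cJ$. The first identity follows from Lemma \ref{wave}(i), from (\ref{step}), and from $\chi\cT_b(\chi_{aw}f)=\chi_{awb}\cT_bf=\chi_{wb}\cT_bf$.

By Lemma \ref{wave}(ii) we have $B^q\psi=Sf^\sharp+\ON|\psi|_1$. Here $f^\sharp=\sum\gamma_me_m$, the sum runs over the $m$ with $\dist(m/N,\cC)\le\alpha$, and $\sum|\gamma_m|\le C|\psi|_1$. For these $m$ every $\cT_we_m$ is a unimodular multiple of some $e_{N\xi}$ with $\dist(\xi,\cC)\le\alpha$. Applying Lemma \ref{wave}(i) repeatedly we get, for $j\le k$,
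\[
B^{j+q}\psi=S\sum_{w\in\cA^j}\chi_w\cT_wf^\sharp+\ON|\psi|_1 .
\]
Indeed, for each $m$ there are at most $kn^k$ error terms, they are uniformly $\ON$, and each is amplified by at most $|B|_1^k\le N^C$. Together with (\ref{wiener}) this gives the bound for $B^j$. For $j=k$ the main term is $\cJ\Gamma f$, and we set $\cK\psi=\Gamma f$. The function $f$ is a combination of plane waves $e_\xi$ with $|\xi|\le N$ and with coefficients of modulus $|\gamma_m|$. The components of $\Gamma e_\xi$ are unimodular multiples of $e_{\xi M^{-k}}$, and these are bounded in $\cF$. This gives the bound for $\cK$.
\qed

\begin{Prop}\label{transfer}
\begin{enumerate}
\item[{\rm(i)}] Suppose $C^{-1}\le|z|\le C$ and $\|(z-\cL)^{-1}\|\le N^C$. Then $z$ is not an eigenvalue of $B$, and
\[
|(z-B)^{-1}|_1\le C'\max(1,n/|z|)^k\big(k+\|(z-\cL)^{-1}\|\big).
\]
\item[{\rm(ii)}] Suppose that the assumptions of {\rm(i)} hold on a circle $|z|=r$, and that the spectral projection $\Pi$ of $\cL$ for its exterior satisfies $\|\cL^{-1}\Pi\|\le C$. Then $B$ and $\cL$ have the same number of eigenvalues with $|z|>r$.
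\end{enumerate}
\end{Prop}

\pf
By Proposition \ref{factor} the operator
\[
G(z)=\sum_{j<p}z^{-j-1}B^j+z^{-p}\cJ(z-\cL)^{-1}\cK
\]
satisfies the bound in (i), and $(z-B)G(z)=1+\ON$. Thus $(z-B)^{-1}=G(z)+\ON$, which proves (i). It also follows that $(z-B)^{-1}\cJ=\cJ(z-\cL)^{-1}+\ON$.

Let $\Pi_B$ be the spectral projection of $B$ for $|z|>r$. Integrating these two identities and using (\ref{riesz}) we obtain
\[
\Pi_B=\cJ\cL^{-p}\Pi\cK+\ON,\qquad\Pi_B\cJ=\cJ\Pi+\ON .
\]
The first formula shows that $\rank\Pi_B\le\rank\Pi$. The second gives the opposite inequality once we know that
\begin{equation}\label{below}
\|c\|\le N^C|\cJ c|_1\qquad\mbox{for $c$ in the range of $\Pi$.}
\end{equation}

The operator $\cM_{1/2}$ is compact, and restriction to $[0,1]$ is injective on $\cF$. Hence for every $\epsilon>0$ there is a $C_\epsilon$ such that
\[
\|\cM_{1/2}f\|^2\le\epsilon\|f\|^2+C_\epsilon\int_0^1|\cM_{1/2}f|^2dx\qquad(f\in\cF).
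\]
By (\ref{half}) and the bound on $\cL^{-1}\Pi$, every $y$ in the range of $\Pi$ has the form $\cM_{1/2}y'$ with $\|y'\|\le C\|y\|$. Summing the last inequality over the components, with $\epsilon$ small, we get $\|y\|^2\le C\sum_w\int_0^1|y_w|^2dx$.

We apply this to $y=\cL^kc$, which equals $\Gamma\Psi c$ by Proposition \ref{inter}. For $x\in[0,1]$ the point $x_0+\rho\phi_w(x)$ lies within $2M^{-k}$ of $\cC$, where all cutoffs equal $1$. Therefore $|y_w(x)|=|f_c(x_0+\rho\phi_w(x))|$, and
\[
\|c\|\le C^k\|y\|\le N^C\sup|f_c| .
\]
Since all $\xi_w$ lie in $[\alpha,1-\alpha]$, the Fourier coefficients of $f_c$ with index outside $[0,N)$ have absolute sum $\ON\|c\|$. So $\sup|f_c|\le|\cJ c|_1+\ON\|c\|$, and (\ref{below}) follows.
\qed

Next let $B_1$ be $\sqrt M$ times the matrix (\ref{baker}) with the sharp cutoff. We compare it with the matrix $B$ for a smooth cutoff satisfying $\chi=1$ on $[\frac1{2M},1-\frac1{2M}]$.

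\begin{Prop}\label{sharp}
Fix $\epsilon>0$ and suppose that $|z|\ge\epsilon$ and $|(z-B)^{-1}|_1\le N^{1-\epsilon}$. Then $z$ is not an eigenvalue of any of the matrices $B_t=B+t(B_1-B)$ with $0\le t\le1$.
\end{Prop}

\pf
With $\widehat I=F_N^*IF_N$ we have $B_t=\widehat IB_tI$. The discrete Fourier coefficients of a plane wave of arbitrary real frequency have absolute sum $O(\log N)$, so that $|B_t|_1\le C\log N$. We claim that
\begin{equation}\label{diffr}
I(B_1-B)\widehat I=ID\widehat I\qquad\mbox{for some $D$ with }|D|_1\le C/N .
\end{equation}
It suffices to consider $x=j/N$ and $\xi=m/N$ in $[\frac1M,1-\frac1M]$. The $j$-th coordinate of $(B_1-B)Se_m$ is
\[
\sum_{a\in\cA}\frac{e(a(j+m)/M)}{N'}\sum_{h,l=0}^{N'-1}e\Big(hx+l\xi-\frac{hl}{N'}\Big)\Big(1-\chi\Big(\frac h{N'}\Big)\chi\Big(\frac l{N'}\Big)\Big).
\]
We split the last factor into $\chi(l/N')(1-\chi(h/N'))$ and $1-\chi(l/N')$. In the first part $\xi-h/N'$ has distance at least $\frac1{2M}$ from $\Z$, so the sum over $l$ is $\ON$. In the second part the sum over $h$ is geometric, and the double sum equals $(e(N'x)-1)g(x)$ with
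\[
g(x)=\sum_{l=0}^{N'-1}e(l\xi)\,\frac{1-\chi(l/N')}{e(x-l/N')-1}.
\]
By summation by parts, $g$, $g'$ and $g''$ are bounded on $[\frac3{4M},1-\frac3{4M}]$. We multiply $g$ by a fixed smooth function which is supported in this interval and equals $1$ on $[\frac1M,1-\frac1M]$. Then (\ref{wiener}) gives (\ref{diffr}).

The range of $(z-B)^{-1}B_t$ lies in that of $\widehat I$. Hence
\[
(z-B_t)\big(z+B_t+B_t(z-B)^{-1}B_t\big)=z^2-tB_tD(z-B)^{-1}B_t .
\]
The last term is $O(N^{-\epsilon}\log^2N)$, so $z-B_t$ is invertible.
\qed

\begin{Thm}\label{main1}
Let $\cA\subset\{1,\ldots,M-2\}$ be a special alphabet with $n\ge2$ letters and $\max\cA-\min\cA<(M-1)/\sqrt2$. Let $\chi$ be a smooth cutoff or the sharp one. Then there is a $\theta<1$ such that for all large $N=M^k$ the matrix $B_N$ has exactly $n^k=N^\delta$ eigenvalues with
\[
\Big||z|-\sqrt{n/M}\Big|\le\theta^k,
\]
and all its other eigenvalues satisfy $|z|<\theta\sqrt{n/M}$.
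\end{Thm}

\pf
Choose $\theta<1$ with $\theta>\kappa$ and $\theta^2>\sqrt n/M$. The eigenvalues of the matrices $B$ and $B_t$ lie in $|z|\le\sqrt M$, since (\ref{baker}) is a contraction in the Euclidean norm. For a smooth cutoff the theorem therefore follows from Propositions \ref{band} and \ref{transfer}. These also give
\[
|(z-B)^{-1}|_1\le Ck\,(\sqrt n\,\theta^{-2})^k\le N^{1-\epsilon}
\]
for some $\epsilon>0$ and all $z$ as in Proposition \ref{band} with $|z|\le\sqrt M$. By Proposition \ref{sharp} none of these $z$ is an eigenvalue of any $B_t$. The result for the sharp cutoff follows by continuity in $t$.
\qed

\begin{Ex}
The theorem applies to $M=6$ and $\cA=\{1,4\}$, where $\ell=\frac35$. It also applies to $M=nm^2$ and $\cA=\{m,2m,\ldots,nm\}$ for all $n,m\ge2$. In this case $(e(ab/M))_{a,b}$ is the Fourier matrix of order $n$, and $\ell<1/m$. The corresponding dimensions $\delta=\log n/(\log n+2\log m)$ are dense in $(0,1)$.
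\qed
\end{Ex}

\begin{Thm}\label{main2}
For $n\ge2$ and $\epsilon>0$ there is an $M_0$ with the following property. Let $M\ge M_0$, and let $\cA\subset\{1,\ldots,M-2\}$ consist of $n$ letters with mutual distances at least $\epsilon(\max\cA-\min\cA)$.
\begin{enumerate}
\item[{\rm(1)}] For a smooth cutoff and every sufficiently small $r>0$ there is a $C$ such that
\[
C^{-1}N^\delta\le\cN_N(r)\le CN^\delta
\]
for all large multiples $N$ of $M$.
\item[{\rm(2)}] There are $r,c>0$ and a multiple $N_0$ of $M$ such that, for the sharp cutoff as well as for every smooth one, $\cN_N(r)=cN^\delta$ for all large $N=N_0M^j$.
\end{enumerate}
\end{Thm}

\pf
We use the second choice in Example \ref{rescale}, for which $Q$ is $\epsilon$-separated. For $M\ge1/\lambda_0$, Proposition \ref{thin} provides $k$ and a circle on which the resolvent of $\cL$ is bounded. By (\ref{riesz}) the operator $\cL^{-1}\Pi$ is bounded as well. Proposition \ref{transfer} shows that $B$ has at least $n^k\ge C^{-1}N^\delta$ eigenvalues outside this circle, whose radius is bounded below independently of $N$. This is the lower bound in (1). The upper bound is Theorem 1 of \cite{Li22}, which states that $\cN_N(r)=O(N^\delta)$ along all multiples $N$ of $M$, for every alphabet, every $\chi\in C_c^\infty((0,1),[0,1])$ and every $r>0$.

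For (2) take $k_0$ large and choose a multiple $N_0$ of $M$ such that $J=N_0\rho^2M^{1-k_0}$ lies in $[\frac1{10n},\frac1{5n}]$. For $N=N_0M^j$ and $k=k_0+j$ the value of $J$ is the same. If $M_0$ is large, Lemma \ref{uniform}(ii) allows us to apply Proposition \ref{gap} with $d=1$ and $\eta=2/M$. By Proposition \ref{transfer} the matrix $B$ has exactly $n^k=cN^\delta$ eigenvalues outside the circle $|z|=\sqrt{2/M}$, and on this circle
\[
|(z-B)^{-1}|_1\le Ck\big(n\sqrt{M/2}\big)^k .
\]
For $M>n^2$ this is at most $N^{1-\epsilon'}$ for some $\epsilon'>0$. By Proposition \ref{sharp} the count is the same for the sharp cutoff.
\qed

For $n=2$ the condition on the distances holds with $\epsilon=1$, so that Theorem \ref{main2} covers every such alphabet in a sufficiently large base. For fixed $n\ge3$ the proportion of alphabets violating the condition is $O(n^2\epsilon)$. Since $\epsilon$ is arbitrary, the proportion of the alphabets with $n$ letters for which the fractal Weyl law holds tends to $1$ as $M\to\infty$.

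\end{document}
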